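\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\O{\Omega}
\def\P{\mathcal{P}}
\def\p{\partial}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\graph}{graph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Graphical mean curvature flow with infinite data]{A short existence proof for graphical mean curvature flow with infinite data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 35K93}

\begin{abstract}
We consider graphical mean curvature flow over a mean convex, possibly unbounded domain, with initial and Dirichlet data that may take the values $\pm\infty$. We give a short proof of Maurer's longtime-existence theorem for this problem. One explicit barrier takes the place of both the height estimate and the gradient estimate at the boundary, and no corners have to be smoothed. The data need only be continuous.
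\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ move by mean curvature flow if their normal velocity is the mean curvature vector. For graphs $M_t=\graph u(\cdot,t)$ this amounts to the equation
\begin{equation}\label{GMCF}\tag{GMCF}
 \dot u=\sqrt{1+|Du|^2}\,\divergence\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)
 =\left(\delta^{ij}-\frac{u^iu^j}{1+|Du|^2}\right)u_{ij}.
\end{equation}

Longtime existence is due to Huisken \cite{Hui} for the Dirichlet problem on bounded mean convex domains, and to Ecker and Huisken \cite{EH} for entire locally Lipschitz graphs. Entire continuous graphs are covered by the estimates in \cite{CM} and \cite{Cl}. S\'aez and Schn\"urer \cite{SS} treated complete graphs over proper subsets of $\R^n$, whose domains of definition move with the flow. Maurer \cite{Mau} brought these settings together by allowing unbounded mean convex domains and data with values in $[-\infty,\infty]$.

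We prove the following form of his theorem. For an open set $G\subset\R^n$ we write $\P(G\times(a,b)):=(G\times\{a\})\cup(\p G\times[a,b))$ for the parabolic boundary.

\begin{theorem}\label{thm existence}
Let $\O\subset\R^n$ be open with $\p\O\in C^\infty$ and $H[\p\O]\ge0$, and let $u_0\colon\ol\O\to[-\infty,\infty]$ be continuous. Then there is a continuous function $u\colon\ol\O\times[0,\infty)\to[-\infty,\infty]$ such that
\begin{enumerate}
\item $u$ is smooth and solves \eqref{GMCF} in $(\O\times(0,\infty))\cap\{|u|<\infty\}$,
\item $u(x,t)=u_0(x)$ for $(x,t)\in\P(\O\times(0,\infty))$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{Mau} it is assumed in addition that, where $u_0$ is finite, it is locally Lipschitz and its restriction to $\p\O$ is $C^2$. Theorem \ref{thm existence} therefore contains that result.

As in \cite{SS} and \cite{Mau}, we solve bounded problems and pass to a limit. The main difficulty is that no height bound is available near $\p\O$. In \cite{Mau} such a bound is derived from an auxiliary mean curvature flow of one dimension less and the strong maximum principle. Localized logarithmic barriers then bound the gradient on $\p\O$. The approximating domains have to share a piece of boundary with $\O$, and they come from a separate theorem on smoothing intersections.

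We replace both boundary estimates by one observation. Let $d$ be the distance to $\p\O$. If the initial and boundary values stay out of a small ball $B_r(X_0)\subset\R^{n+1}$ centred on $\p\O\times\R$, then
\[
 d\ \ge\ e^{-Kt}\big(r^2-|X-X_0|^2\big)_+^2\qquad\text{on }M_t
\]
for all times, where $K=2(n+1)^2/r^2$. This involves no bound on the solution and no derivative of the data. It shows directly that the boundary values, finite or infinite, are attained, and we never estimate a gradient on $\p\O$. It also holds for solutions on any relatively compact subdomain of $\O$, so the following simple exhaustion suffices.

\begin{proposition}\label{prop exhaustion}
Let $\O$ be as in Theorem \ref{thm existence}. Every compact subset of $\O$ lies in an open set $G\Subset\O$ with $\p G\in C^\infty$ and $H[\p G]\ge0$.
\end{proposition}

Theorem \ref{thm existence} is proved in Section \ref{sec existence} and Proposition \ref{prop exhaustion} in Section \ref{sec exhaustion}. We use no result of \cite{Mau}. From the theory of the flow we quote two classical facts about bounded solutions, which are stated at the start of Section \ref{sec existence}.

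Several ideas are borrowed. The profile $e^{-Kt}(r^2-|X-X_0|^2)^2$ is familiar from proofs of the parabolic strong maximum principle (see \cite[Chapter II]{Lie}). Here it serves as an explicit substitute for the auxiliary flow in \cite[Lemma 2.2]{Mau}. The localization of the gradient estimate is that of \cite[Section 2]{EH}. Spheres are used for continuity in time as in \cite[Section 6]{SS}, and the range is compactified as in \cite{Mau}. Exhaustions by convex functions of the distance are standard; for bounded domains see \cite[Section 3]{HL}.

\section{Existence}\label{sec existence}

We quote the following results.

\begin{itemize}
\item[(A)] \emph{The bounded Dirichlet problem} \cite[Theorem 2.1]{Hui}. Let $G\subset\R^n$ be open and bounded with $\p G\in C^\infty$ and $H[\p G]\ge0$, and let $g\in C^\infty(\ol G)$. Then \eqref{GMCF} has a solution $u\in C^0(\ol G\times[0,\infty))\cap C^\infty(G\times(0,\infty))$ with $u=g$ on $\P(G\times(0,\infty))$.
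\item[(B)] \emph{Interior estimates} (\cite[Proposition 1]{CM} and \cite[Section 3]{EH}; see also \cite[Theorem B.2]{CSS}). If $u$ is a smooth solution of \eqref{GMCF} with $|u|\le m$ in a ball of radius $\delta$ in $\R^n\times\R$, then each derivative of $u$ at the centre is bounded in terms of $n$, $\delta$, $m$ and its order.
\end{itemize}

Let $d$ be the signed distance to $\p\O$, positive in $\O$, with $d\equiv\infty$ if $\O=\R^n$. For a solution $u$ of \eqref{GMCF} put $X:=(x,u(x,t))$, let $\nu$ be the upward unit normal of $M_t$, and let $\nabla$ be the gradient along $M_t$. The linear operator
\[
 L:=\p_t-(\delta^{ij}-\nu^i\nu^j)\,\p_i\p_j\qquad(1\le i,j\le n)
\]
is the heat operator $\frac{d}{dt}-\Delta_{M_t}$ of the flow, written in the coordinates $x$. For every $X_0\in\R^{n+1}$ we have the standard identities (see \cite[Section 1]{EH})
\begin{equation}\label{eq identities}
 L|X-X_0|^2=-2n,\qquad Lw=|A|^2w\ge0\quad\text{for }w:=(1+|Du|^2)^{-1/2},
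\end{equation}
where $A$ is the second fundamental form.

The proof uses two barriers, Lemmas \ref{lem boundary} and \ref{lem spheres}, which are established after it.

\begin{proof}[Proof of Theorem \ref{thm existence}]
Abbreviate $\P:=\P(\O\times(0,\infty))$.

\smallskip
{\bf 1.\ Approximation.}
For $k\in\N$, Proposition \ref{prop exhaustion} gives a smooth mean convex open set $G_k\Subset\O$ containing $\{|x|\le k,\ d\ge1/k\}$. Choose a polynomial $g_k$ within $1/k$ of $\max\{-k,\min\{u_0,k\}\}$ on $\ol\O\cap\ol{B_k(0)}$. Then $\arctan g_k\to\arctan u_0$ locally uniformly on $\ol\O$.

Let $u_k$ be the solution given by (A) for $G_k$ and $g_k$, and set $u_k(x,t):=g_k(x)$ for $x\notin G_k$. This is a continuous function on $\ol\O\times[0,\infty)$. All arguments below apply equally to $-u_k$ and $-u_0$.

\smallskip
{\bf 2.\ Initial and boundary values.}
We claim that
\begin{equation}\label{eq boundary}
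 k_j\to\infty,\quad p_j\to(x_0,t_0)\in\P\qquad\Longrightarrow\qquad u_{k_j}(p_j)\to u_0(x_0).
\end{equation}
Let $z>u_0(x_0)$ be real. Fix $r>0$ so small that $g_k\le z-r$ on $\ol\O\cap\ol{B_r(x_0)}$ for all large $k$. If $x_0\in\p\O$, we also take $r\le r_0$ as in Lemma \ref{lem boundary}. That lemma gives $u_k<z$ at all points of $\ol\O\times[0,\infty)$ with
\[
 |x-x_0|<r\quad\text{and}\quad d(x)<e^{-Kt}(r^2-|x-x_0|^2)^2;
\]
for $x\notin G_k$ this holds because $u_k=g_k$. If $x_0\in\O$, then $t_0=0$ and we also take $r<d(x_0)$. For large $k$, Lemma \ref{lem spheres} gives $u_k<z$ where $|x-x_0|^2+2nt<r^2$.

In both cases $u_k<z$ on a relative neighbourhood of $(x_0,t_0)$ that does not depend on $k$. Hence $\limsup u_{k_j}(p_j)\le u_0(x_0)$, which is trivially true if $u_0(x_0)=\infty$. The same bound for $-u_k$ proves \eqref{eq boundary}.

\smallskip
{\bf 3.\ Gradient bounds at finite height.}
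Let $S\subset\O\times(0,\infty)$ be compact and $m>0$. We claim that there is a constant $C$ such that, for all large $k$,
\begin{equation}\label{eq gradient}
 |Du_k|\le C\quad\text{on }S\cap\{|u_k|\le m\}.
\end{equation}
Choose $R>0$ with $R^2\ge1+m^2+\max_S(|x|^2+2nt)$, and put
\[
 \psi_k:=R^2-|x|^2-u_k^2-2nt,\qquad Q_\delta:=\{|x|<R,\ d>\delta\}\times(\delta,R^2).
\]
For all small $\delta$ and large $k$ the following holds:
\begin{equation}\label{eq collar}
 p\in\P(Q_\delta),\quad\psi_k(p)>0\qquad\Longrightarrow\qquad|u_k|<R+1\ \text{ on }B_{\delta/2}(p)\subset\R^n\times\R.
\end{equation}
Otherwise there are $\delta_j\to0$, $k_j\to\infty$, points $p_j=(x_j,t_j)\in\P(Q_{\delta_j})$ and $p_j'\in B_{\delta_j/2}(p_j)$ with $\psi_{k_j}(p_j)>0$ and $|u_{k_j}(p_j')|\ge R+1$. The first inequality gives $|u_{k_j}(p_j)|<R$ and $|x_j|<R$, so $d(x_j)=\delta_j$ or $t_j=\delta_j$. Along a subsequence, $p_j$ and $p_j'$ then converge to the same point of $\P$, which contradicts \eqref{eq boundary}.

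Fix such a $\delta$ with $S\subset Q_\delta$. For large $k$, the $\delta/2$-neighbourhood of $Q_\delta$ lies in $G_k\times(0,\infty)$. By (B), the gradients $Du_k$ are uniformly bounded at the points $p$ in \eqref{eq collar}. Since $\psi_k\le R^2$, there is therefore $c>0$, independent of $k$, such that
\[
 w_k:=(1+|Du_k|^2)^{-1/2}\ge c\,\psi_k\quad\text{on }\P(Q_\delta).
\]
By \eqref{eq identities} we have $L(w_k-c\psi_k)\ge0$, so the maximum principle extends this inequality to $Q_\delta$. As $\psi_k\ge1$ on $S\cap\{|u_k|\le m\}$, we obtain \eqref{eq gradient} with $C=1/c$.

\smallskip
{\bf 4.\ Equicontinuity.}
We show that the functions $\arctan u_k$ are equicontinuous at every point $(x_0,t_0)\in\ol\O\times[0,\infty)$. Suppose not. Since each $u_k$ is continuous, there are $k_j\to\infty$ and sequences $(x_j,t_j)$, $(x_j',t_j')$ tending to $(x_0,t_0)$ such that
\[
 u_{k_j}(x_j,t_j)\to a,\qquad u_{k_j}(x_j',t_j')\to b,\qquad a\ne b\ \text{ in }[-\infty,\infty].
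\]
By \eqref{eq boundary}, $(x_0,t_0)\in\O\times(0,\infty)$. After passing to a subsequence and possibly exchanging the two sequences, we have $t_j\le t_j'$. By symmetry we may assume $a<b$.

Choose real numbers $a<y<z<b$. By \eqref{eq gradient}, for large $j$ the truncations $\max\{y,\min\{u_{k_j}(\cdot,t_j),z\}\}$ are $C$-Lipschitz on a fixed ball about $x_0$, and they equal $y$ at $x_j$. So for a small fixed $r>0$ and all large $j$,
\[
 u_{k_j}(\cdot,t_j)\le y+2Cr\le z-r\quad\text{on }\ol{B_r(x_0)}\subset G_{k_j}.
\]
Lemma \ref{lem spheres} with $s=t_j$ gives $u_{k_j}(x_j',t_j')<z$ for large $j$. This contradicts $b>z$.

\smallskip
{\bf 5.\ The limit.}
By the Arzel\`a--Ascoli theorem, a subsequence of $\arctan u_k$ converges locally uniformly to $\arctan u$ for a continuous function $u\colon\ol\O\times[0,\infty)\to[-\infty,\infty]$. By \eqref{eq boundary}, $u=u_0$ on $\P$. Near a point of $\O\times(0,\infty)$ where $u$ is finite, the late terms of the subsequence are uniformly bounded solutions of \eqref{GMCF}. By (B) they converge smoothly there, so $u$ is a smooth solution near that point.
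\end{proof}

It remains to provide the barriers. In both lemmas we use
\[
 X_0:=(x_0,z),\qquad q:=r^2-|X-X_0|^2=r^2-|x-x_0|^2-(u-z)^2.
\]
By \eqref{eq identities}, $Lq=2n$.

\begin{lemma}[barrier at the boundary]\label{lem boundary}
For each $x_0\in\p\O$ there is $r_0>0$ with the following property. Let $0<r\le r_0$, $K:=2(n+1)^2/r^2$ and $z\in\R$. Let $G\Subset\O$ be open and let $u\in C^0(\ol G\times[0,\infty))$ be a smooth solution of \eqref{GMCF} in $G\times(0,\infty)$. Suppose that $u\le z-r$ at the points of $\P(G\times(0,\infty))$ with $|x-x_0|<r$. Then $u(x,t)<z$ whenever
\begin{equation}\label{eq region}
 x\in\ol G\cap B_r(x_0)\quad\text{and}\quad d(x)<e^{-Kt}(r^2-|x-x_0|^2)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho$ and $\Lambda\ge1$ from Lemma \ref{lem distance} with $R=|x_0|+1$, and put $r_0:=\min\{\rho,1/(12\Lambda)\}$. We regard $d$ as a function on $\R^{n+1}$ that is independent of the last coordinate. Since $|\nabla d|^2=1-\langle\nu,Dd\rangle^2$, that lemma gives
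\begin{equation}\label{eq Ld}
 Ld\ge-\Lambda|\nabla d|^2\quad\text{over }G\cap B_r(x_0).
\end{equation}

It suffices to show that $Z:=d-e^{-Kt}q_+^2\ge0$. Indeed, if $(x,t)$ satisfies \eqref{eq region}, then $Z\ge0$ excludes $u(x,t')=z$ for all $t'\le t$. As $u(x,0)<z$, it follows that $u(x,t)<z$.

Suppose that $Z$ has a negative minimum on $\ol G\times[0,T]$ for some $T$. At a minimum point $q>0$. Hence $x\in B_r(x_0)$, and by assumption the point is not on the parabolic boundary. So there we have $\nabla Z=0$ and $LZ\le0$. With $E:=e^{-Kt}\le1$ and $Y:=X-X_0$, we get $|Y|<r$ and
\begin{equation}\label{eq contact}
 0<d<r^4,\qquad|\nabla d|=2Eq|\nabla q|\le4r^3.
\end{equation}

We first show that $Y$ is nearly tangent to $M_t$. Taylor expansion of $d$ about $x$, together with $d(x_0)=0$, gives $|\langle Y,Dd\rangle|\le d+\Lambda r^2$. The component of $\nu$ orthogonal to the unit vector $Dd$ has length $|\nabla d|$. Thus, by \eqref{eq contact},
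\[
 |\langle Y,\nu\rangle|\le|\langle Y,Dd\rangle|+r|\nabla d|\le5r^4+\Lambda r^2\le\frac r2,
\]
and therefore
\begin{equation}\label{eq transversal}
 |\nabla q|^2=4\big(|Y|^2-\langle Y,\nu\rangle^2\big)\ge3r^2-4q.
\end{equation}

By \eqref{eq Ld}, \eqref{eq contact} and $4\Lambda Eq^2\le4\Lambda r^4\le1$, we have $Ld\ge-E|\nabla q|^2$. Moreover $L(q^2)=4nq-2|\nabla q|^2$. Using \eqref{eq transversal}, we arrive at
\begin{align*}
 E^{-1}LZ&\ge Kq^2-4nq+|\nabla q|^2\\
 &\ge Kq^2-4(n+1)q+3r^2
 =2\left(\frac{(n+1)q}{r}-r\right)^2+r^2>0.
\end{align*}
This contradicts $LZ\le0$.
\end{proof}

\begin{lemma}[shrinking spheres]\label{lem spheres}
Let $u\in C^0(\ol{B_r(x_0)}\times[s,\infty))$ be a smooth solution of \eqref{GMCF} in $B_r(x_0)\times(s,\infty)$ with $u(\cdot,s)\le z-r$. Then $u(x,t)<z$ whenever $t\ge s$ and $|x-x_0|^2+2n(t-s)<r^2$.
\end{lemma}

\begin{proof}
The function $q-2n(t-s)$ is annihilated by $L$ and is nonpositive on the parabolic boundary, hence everywhere. For $(x,t)$ as in the statement, this excludes $u(x,t')=z$ for all $t'\in[s,t]$. Since $u(x,s)<z$, we get $u(x,t)<z$.
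\end{proof}

\section{Exhausting a domain by mean convex sets}\label{sec exhaustion}

In this section $\p\O\ne\emptyset$, since for $\O=\R^n$ Proposition \ref{prop exhaustion} holds with a ball. Mean convexity of $\O$ enters the paper only through the next lemma. As before, $d$ is also regarded as a function on $\R^{n+1}\supset\R^n$.

\begin{lemma}\label{lem distance}
For every $R>0$ there are $\rho>0$ and $\Lambda\ge1$ such that $d$ is smooth near $N:=\{|x|\le R,\ |d|\le\rho\}$, with operator norm $\|D^2d\|\le\Lambda$ on $N$, and
\[
 \Delta d-D^2d(\xi,\xi)\le\Lambda\big(1-\langle\xi,Dd\rangle^2\big)\quad\text{on }N\cap\O
\]
for all unit vectors $\xi\in\R^{n+1}$.
\end{lemma}

\begin{proof}
The function $d$ is smooth near $\p\O$, so compactness gives $\rho$ and $\Lambda$. For small $\rho$ we have $|Dd|=1$ and $D^2d\,Dd=0$ on $N$, and on $N\cap\O$
\[
 \Delta d=-\sum_i\frac{\kappa_i}{1-\kappa_id}\le-\sum_i\kappa_i\le0,
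\]
where the $\kappa_i$ are the principal curvatures at the nearest boundary point \cite[Section 14.6]{GT}. With $\xi':=\xi-\langle\xi,Dd\rangle Dd$ we get $-D^2d(\xi,\xi)=-D^2d(\xi',\xi')\le\Lambda|\xi'|^2$, and $|\xi'|^2=1-\langle\xi,Dd\rangle^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop exhaustion}]
Choose $R>1$ such that the given compact set lies in $B_{R-1}(0)$, and take $\rho$ and $\Lambda$ from Lemma \ref{lem distance}. Choose $0<\delta<\min\{\rho,1/(4\Lambda)\}$ with $d>\delta$ on the compact set. Let $\theta(s):=e^{-1/s}$ for $s>0$ and $\theta(s):=0$ for $s\le0$. For $0<s\le\delta$ we have $\theta''=s^{-2}(1-2s)\,\theta'\ge\Lambda\theta'\ge0$. The function
\[
 F(x):=|x|^2+\lambda\,\theta(\delta-d(x)),\qquad\lambda:=R^2/\theta(\delta),
\]
is smooth in $\O\cap B_R(0)$ and continuous on its closure. It is at least $R^2$ on the boundary of this set, and less than $(R-1)^2$ on the given compact set.

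By Sard's theorem $F$ has a regular value $c\in((R-1)^2,R^2)$. Then $G:=\{x\in\O\cap B_R(0)\colon F(x)<c\}$ is smooth, is relatively compact in $\O$, and contains the compact set. Its outer unit normal is $\xi=DF/|DF|$. Lemma \ref{lem distance} gives
\[
 |DF|\,H[\p G]=\Delta F-D^2F(\xi,\xi)\ge2(n-1)+\lambda\,(\theta''-\Lambda\theta')\big(1-\langle\xi,Dd\rangle^2\big)\ge0,
\]
where $\theta'$ and $\theta''$ are evaluated at $\delta-d$, and the term containing them is absent where $d\ge\delta$.
\end{proof}

\end{document}
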